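\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Seq}{\mathcal{C}}
\newcommand{\Shi}{\mathcal{S}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\wHt}{\widetilde{\Ht}}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}

\title{A counting criterion for free filtrations\\
and the freeness of ideal-Shi arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Abe and Terao that
ideal-Shi arrangements are free, with exponents given by a dual
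partition. The hyperplanes are added one at a time, starting from the
empty arrangement. Each addition preserves freeness because fewer than
$N$ homogeneous polynomials of positive degree in $N$ variables have a
nontrivial common zero. No multiarrangements, vector bundles or earlier
freeness theorems are used, so the argument also reproves the conjectures
of Edelman--Reiner and Sommers--Tymoczko on freeness.
\end{abstract}

\section{Introduction}

Fix an irreducible reduced crystallographic root system $\Phi$ spanning an
$\ell$-dimensional Euclidean space $E$. We write $\Phi^+$ for a positive
system, $\Delta$ for its simple roots, $\Ht$ for the height and $h$ for
the Coxeter number. Put $\beta\le\alpha$ when $\alpha-\beta$ is a sum of
zero or more positive roots. An \textbf{ideal} is a subset of $\Phi^+$
that is closed downwards in $\Phi^+$.

Let $V$ be the real vector space with dual $V^*=E\oplus\R z$. It contains
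the hyperplanes $H_z:=\{z=0\}$ and $H_\alpha^j:=\{\alpha=jz\}$ for
$\alpha\in\Phi^+$ and $j\in\Z$. Together they form the cone of the affine
Weyl arrangement.

\begin{defi}[\cite{AT}]
Let $k\ge1$ and
$\Shi^k:=\{H_z\}\cup\{H_\alpha^j\mid\alpha\in\Phi^+,\ -k<j\le k\}$.
The \textbf{ideal-Shi arrangements} of an ideal $I$ are
\[
\Shi^k_{+I}:=\Shi^k\cup\{H_\alpha^{-k}\mid\alpha\in I\},\qquad
\Shi^k_{-I}:=\Shi^k\setminus\{H_\alpha^{k}\mid\alpha\in I\}.
\]
\end{defi}

Our purpose is a short proof of Theorems \ref{main}, \ref{dp} and
\ref{fp} below, which are the main results of Abe and Terao \cite{AT}.
Freeness and exponents are defined in \S2.

\begin{thrm}\label{main}
For every $k\ge1$ and every ideal $I$, both $\Shi^k_{+I}$ and
$\Shi^k_{-I}$ are free.
\end{thrm}

Let $\Sigma$ be a finite set of vectors or hyperplanes in a space of
dimension $d$, and let $f:\Sigma\to\Z_{>0}$. The \textbf{dual partition}
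of $(\Sigma,f)$ is the multiset of $d$ nonnegative integers of which
exactly $|f^{-1}(i)|$ are at least $i$, for every $i\ge1$. Its existence
is part of each assertion in which it appears. The \textbf{extended
height} is given by
\[
\wHt(H_z)=1,\qquad
\wHt(H_\alpha^j)=
\begin{cases}
jh+1-\Ht(\alpha)&(j>0),\\
\Ht(\alpha)-jh&(j\le0).
\end{cases}
\]

\begin{thrm}\label{dp}
The exponents of $\Shi^k_{\pm I}$ form the dual partition of
$(\Shi^k_{\pm I},\wHt)$. Explicitly, they are
$(1,kh\pm m_1,\dots,kh\pm m_\ell)$, where $(m_1,\dots,m_\ell)$ is the
dual partition of $(I,\Ht)$.
\end{thrm}

\begin{rmk}
The extended Shi and Catalan arrangements $\Shi^k$ and $\Shi^k_{+\Phi^+}$
are the subject of a conjecture of Edelman and Reiner \cite{ER}, proved
by Yoshinaga \cite{Y}. Uniform formulas for their bases are given in
\cite{Su}. The analogue for $k=0$ was conjectured by Sommers and Tymoczko
\cite{ST} and proved by Abe, Barakat, Cuntz, Hoge and Terao \cite{ABCHT}.

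The proof in \cite{AT} uses the theorems of \cite{Y} and \cite{ABCHT},
two freeness criteria involving multiarrangements \cite{Y2,AY2}, the shift
isomorphism for Coxeter multiarrangements \cite{AY}, and intersection
counts for the Shi arrangements of rank two. None of these is needed
here. We also bypass, and do not reprove, the symmetry
\cite[Theorem 1.6]{AT} for arbitrary subsets of $\Phi^+$. The later
results \cite[\S5]{AT2} and \cite[\S5]{Acomb}, which build ideal-Shi
arrangements by additions, take the theorems of \cite{AT} as input.
\end{rmk}

From now on we identify a hyperplane with a chosen defining form. Call a
numbering $\beta_1,\dots,\beta_n$ of $\Phi^+$ \textbf{admissible} if all
its initial segments are ideals. Such a numbering lists the cone of the
affine Weyl arrangement as the sequence $\Seq=\Seq(\Phi)$:
\begin{equation}\label{seq}
\begin{split}
z,\quad&\beta_1,\dots,\beta_n,\quad
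z-\beta_n,\dots,z-\beta_1,\\
&z+\beta_1,\dots,z+\beta_n,\quad
2z-\beta_n,\dots,2z-\beta_1,\quad\dots
\end{split}
\end{equation}

\begin{thrm}\label{fp}
Let $\A_i$ consist of the first $i$ terms of $\Seq$. Each $\A_i$ is free,
and its exponents form the dual partition of $(\A_i,\wHt)$. In the
language of \cite{AT}, $\A_1\subset\A_2\subset\cdots$ is a saturated free
filtration.
\end{thrm}

We derive all three theorems from a criterion in which root systems play
no part. Let $\A$ be a linearly ordered arrangement in any real vector
space $V$, and let $a\in\A$. A \textbf{plane} will always mean a
two-dimensional subspace of $V^*$. For a plane $P\ni a$, let $\nu_P(a)$
be the number of elements of $\A\cap P$ that precede $a$. The
\textbf{weight} of $a$ is
\begin{equation}\label{weight}
w_\A(a):=1+\sum_{P\ni a}\max\{\nu_P(a)-1,\,0\}.
\end{equation}
For a subspace $T\subseteq V^*$, the \textbf{localization} $\A\cap T$
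inherits the order and has its own weight function.

\begin{thrm}\label{crit}
Let $\A$ be a finite linearly ordered central arrangement such that
\begin{itemize}
\item[$(*)$] for every nonzero subspace $T\subseteq V^*$, the function
$w_{\A\cap T}$ takes the value $1$ at most $\dim T$ times and each other
value at most $\dim T-1$ times.
\end{itemize}
Then $\A$ is free, and its exponents form the dual partition of
$(\A,w_\A)$.
\end{thrm}

In $\Seq$ the weight turns out to be the extended height. The
localizations of $\Seq$ again come from root systems, so $(*)$ reduces to
counting the roots of each height.

Several ideas below have earlier sources. The addition step is Terao's
\cite{T}. The closest result to Theorem \ref{crit} is Abe's combinatorial
addition theorem \cite{Acomb}, which asks for divisibility of the
characteristic polynomials of all localizations and is proved with Chern
classes. Our use of a common zero is akin to Abe's ``locally free trick''
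for deletions \cite[\S3]{Aplus}, and the ideal that we localize is a
counterpart for derivations of the residue ideal of Abe and Murai
\cite{AM}. The computation of weights extends \cite[\S4]{ABCHT} from
finite to affine root systems.

Section 2 collects the classical facts that we use. Theorem \ref{crit} is
proved in \S3, and Theorems \ref{main}, \ref{dp} and \ref{fp} are deduced
from it in \S4.

\section{Preliminaries}

Let $V$ be a real vector space of dimension $d$ and $S$ the symmetric
algebra of $V^*$. With our convention, a finite central arrangement $\A$
is a finite set of nonzero, pairwise non-proportional elements of $V^*$.
It is \textbf{free} if
\[
D(\A):=\{\theta\in\Der S\mid\theta(c)\in cS\text{ for all }c\in\A\}
\]
has a homogeneous $S$-basis $\theta_1,\dots,\theta_d$. The degrees of the
$\theta_i$ are the \textbf{exponents}; constant vector fields have degree
zero. See \cite{OT} for background.

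Suppose that $\A$ is nonempty and ordered, with last element $a$. Put
$\A':=\A\setminus\{a\}$, and let a bar denote reduction to
$\overline S:=S/aS$. In each plane $P\ni a$ choose
$y_P\in P\setminus\R a$, and set
\[
B_\A:=\prod_{P}\overline{y}_P^{\;\nu_P(a)-1}\in\overline S.
\]
Here and in \S3, products are taken over the planes $P\ni a$ that meet
$\A'$. By \eqref{weight}, $\deg B_\A=w_\A(a)-1$.

\begin{lem}[Terao \cite{T}]\label{B}
If $\theta\in D(\A')$, then $B_\A$ divides $\overline{\theta(a)}$.
\end{lem}

\begin{proof}
Fix $P$, and write $y=y_P$ and $\nu=\nu_P(a)$. Up to scalars, the $\nu$
elements of $\A'\cap P$ have the form $c=y+ta$ with $t\in\R$. Each of them
divides
\[
y\theta(a)-a\theta(y)=c\theta(a)-a\theta(c),
\]
hence so does their product. Modulo $a$, this says that
$\overline y^{\,\nu}$ divides $\overline y\,\overline{\theta(a)}$. The
lemma follows because the $\overline y_P$ are pairwise non-proportional.
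\end{proof}

We therefore have an $S$-linear map
\[
\rho_\A:D(\A')\longrightarrow\overline S,\qquad
\theta\longmapsto\overline{\theta(a)}/B_\A.
\]
It lowers degrees by $w_\A(a)-1$, and its kernel is $D(\A)$.

From algebraic geometry we need only the following fact.

\begin{thrm}[{\cite[\S I.7]{Ha}}]\label{dim}
The common zero set in $\CC^N$ of $q$ homogeneous polynomials of positive
degree has dimension at least $N-q$.
\end{thrm}

Now return to the root system $\Phi$ of \S1.

\begin{thrm}[{\cite{K}, \cite[\S\S3.16--3.20]{Hu}}]\label{kostant}
The exponents $e_1\le\dots\le e_\ell$ of the Weyl group satisfy $e_1=1$
and $e_i+e_{\ell+1-i}=h$. For $t\ge1$, the number $g_t$ of positive roots
of height $t$ equals $|\{i\mid e_i\ge t\}|$.
\end{thrm}

In particular the highest root $\tilde\alpha$ has height $h-1$, and
$g_{h+1-t}=|\{i\mid e_i<t\}|$ for $1\le t\le h$. Hence
\begin{equation}\label{g}
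g_1=\ell,\qquad g_t\le\ell-1\quad(t\ge2),\qquad
g_t+g_{h+1-t}=\ell\quad(1\le t\le h).
\end{equation}

The terms of $\Seq$ other than $z$ are the \textbf{positive affine
roots}. We denote their set by $R$, so that $R\cup-R=\Phi+\Z z$. Extend
the inner product of $E$ to $V^*$ by $(z,V^*)=0$. For $c\in R$, the
reflection $s_c(x)=x-\frac{2(x,c)}{(c,c)}c$ preserves $R\cup-R$. We use
two more standard facts; for the first, see
\cite[Lemma 3.7 and Chapters 6, 7]{Kac}.

\begin{itemize}
\item[(R1)] The set $\widetilde\Delta:=\Delta\cup\{z-\tilde\alpha\}$ is a
basis of $V^*$, and each element of $R$ is a sum of elements of
$\widetilde\Delta$. If $c\in\widetilde\Delta$, then $s_c$ permutes
$R\setminus\{c\}$.
\item[(R2)] A finite positive system of rank two, with suitably named
simple roots $x,y$, consists of the first $2$, $3$, $4$ or $6$ of
\[
x,\quad y,\quad x+y,\quad 2x+y,\quad 3x+y,\quad 3x+2y.
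\]
Thus in any admissible numbering the successive heights are
$1,1,2,3,\dots$.
\end{itemize}

Let $L$ be the linear function on $V^*$ with value $1$ on
$\widetilde\Delta$. It takes positive integer values on $R$, and
$L(jz\pm\beta)=jh\pm\Ht(\beta)$ for $\beta\in\Phi^+$.

\section{Proof of Theorem \ref{crit}}

Condition $(*)$ passes to localizations. It also passes to initial
segments, because the weight of an element depends only on its
predecessors. We prove the theorem by induction on $|\A|$, together with
the following assertion:
\begin{equation}\label{onto}
\text{if $\A\neq\emptyset$, then $\rho_\A$ is surjective.}
\end{equation}
The empty arrangement is free with all exponents zero.

Let $\A\ne\emptyset$ have last element $a$, and put $w:=w_\A(a)$. Let $r$
be the dimension of the span of $\A$. The common zero set
$Z\subset V\otimes\CC$ of $\A$ then has dimension $d-r$.

By induction $D(\A')$ has a homogeneous basis $\theta_1,\dots,\theta_d$,
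and the number $q$ of indices with $\deg\theta_i\ge w$ equals the number
of elements of weight $w$ in $\A'$. Since $a$ is a further element of
weight $w$, condition $(*)$ for the span of $\A$ gives
\begin{equation}\label{q}
q\le r-1\quad\text{if }w=1,\qquad q\le r-2\quad\text{if }w\ge2.
\end{equation}
Put $u_i:=\rho_\A(\theta_i)$. It is zero or homogeneous of degree
$\deg\theta_i-w+1$, so at most $q$ of the $u_i$ are nonconstant.

\medskip
\noindent\textit{Claim.} Some $u_i$ is a nonzero constant.

\medskip
\noindent\textit{Case 1: $w=1$.} By \eqref{q}, at least $d-r+1$ of the
$\theta_i$ have degree zero. They are linearly independent vectors of $V$
on which every form in $\A'$ vanishes. They cannot all lie in $Z$, so
$u_i=\theta_i(a)\neq0$ for one of them.

\medskip
\noindent\textit{Case 2: $w\ge2$.} Regard the $u_i$ as functions on the
hyperplane $\{a=0\}$ of $V\otimes\CC$. By Theorem \ref{dim} and
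\eqref{q}, the common zero set of the nonconstant $u_i$ has dimension at
least
\[
(d-1)-(r-2)>\dim Z.
\]
Choose a point $p\notin Z$ in it, and put
\[
T:=\{x\in V^*\mid x(p)=0\},\qquad \B:=\A\cap T,\qquad
Q:=\prod_{c\in\A\setminus\B}c.
\]
Then $\B$ is a proper subset of $\A$ with last element $a$. By
\eqref{onto} for $\B$, there is $\eta\in D(\B')$ with
$\overline{\eta(a)}=B_\B$. Clearly $Q\eta\in D(\A')$.

A plane containing $a$ either lies in $T$ or meets $T$ in $\R a$.
Therefore, for some $\lambda\in\R\setminus\{0\}$,
\[
B_\A=B_\B\prod_{P\not\subseteq T}\overline y_P^{\;\nu_P(a)-1},\qquad
\overline Q=\lambda\prod_{P\not\subseteq T}\overline y_P^{\;\nu_P(a)}.
\]
It follows that
$\rho_\A(Q\eta)=\lambda\prod_{P\not\subseteq T}\overline y_P$, which does
not vanish at $p$. This polynomial lies in the ideal $(u_1,\dots,u_d)$,
so $u_i(p)\neq0$ for some $i$. By the choice of $p$, this $u_i$ is
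constant. The claim is proved.

\medskip
We may now assume that $u_1=1$. This gives \eqref{onto} and
$\deg\theta_1=w-1$. After subtracting homogeneous multiples of $\theta_1$
from the other basis elements, we may also assume that $u_i=0$ for
$i\ge2$. Then $\rho_\A(\sum f_i\theta_i)=\overline{f_1}$, so
$D(\A)=\ker\rho_\A$ has the basis
\[
a\theta_1,\ \theta_2,\ \dots,\ \theta_d.
\]
One exponent has risen from $w-1$ to $w$. Thus the number of exponents
that are at least $i$ has grown by one for $i=w$ and is unchanged for
$i\ne w$. The same is true of the number of elements of weight $i$, and
the induction is complete.\qed

\section{Proofs of Theorems \ref{main}, \ref{dp} and \ref{fp}}

Fix an admissible numbering of $\Phi^+$. We begin with the localizations
of $\Seq$. Note that \eqref{seq} also defines a sequence $\Seq(\Psi)$
when $\Psi$ is a reducible or empty root system.

\begin{lem}\label{local}
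Let $T$ be a subspace of $V^*$.
\begin{itemize}
\item[(1)] If $z\in T$, then $\Seq\cap T=\Seq(\Psi)$ for the root system
$\Psi=\Phi\cap T$, whose rank is at most $\dim T-1$. The induced
numbering of $\Psi^+=\Phi^+\cap T$ is admissible.
\item[(2)] If $z\notin T$, then $\Seq\cap T$ is an admissibly numbered
positive system of a finite root system $\Psi$ of rank at most $\dim T$.
\end{itemize}
\end{lem}

\begin{proof}
(1) We have $jz\pm\beta\in T$ if and only if $\beta\in T$. The numbering
is admissible because a sum of elements of $\Psi^+$ is a sum of elements
of $\Phi^+$.

(2) The projection along $z$ embeds $T$ isometrically in $E$ and sends
$\Psi:=(R\cup-R)\cap T$ into $\Phi$. Since $\Psi$ is stable under its own
reflections, it is a finite reduced crystallographic root system. The set
$R\cap T$ is the positive system defined by $L>0$.

Suppose that $a,c\in R$ and that $a-c$ is a nonempty sum of elements of
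$R$. Either $c$ has a smaller coefficient of $z$ than $a$, or the
coefficients agree and $a-c$ is a sum of elements of $\Phi^+$. In both
cases $c$ precedes $a$ in \eqref{seq}; in the second case this is because
the list $-\beta_n,\dots,-\beta_1,\beta_1,\dots,\beta_n$ refines $\le$.
Hence the numbering of $R\cap T$ is admissible.
\end{proof}

Call a plane $P$ a \textbf{root plane} if it is spanned by elements of
$R$. Then $R\cap P$ has a unique pair of \textbf{simple roots}, of which
all its elements are sums. For $z\notin P$ this follows from Lemma
\ref{local} (2). For $P=\R\beta+\R z$ with $\beta\in\Phi^+$, the simple
roots are $\beta$ and $z-\beta$. Let $L_P$ be the linear function on $P$
with value $1$ on both simple roots.

The next lemma is the affine form of the local-global formula for heights
\cite[Theorem 4.1]{ABCHT}.

\begin{lem}\label{lg}
For $a\in R$ we have
\[
L(a)-1=\sum_{P\ni a}\bigl(L_P(a)-1\bigr),
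\]
where $P$ runs over the root planes containing $a$.
\end{lem}

\begin{proof}
We use induction on $L(a)$. Since $L\ge1$ on $R$, we always have
$1\le L_P(a)\le L(a)$. This settles the case $L(a)=1$.

Let $L(a)>1$. Since $(a,a)>0$, (R1) provides $c\in\widetilde\Delta$ with
$(a,c)>0$, and $a':=s_c(a)=a-mc$ lies in $R$, with $m>0$. The reflection
$s_c$ matches the root planes through $a$ with those through $a'$. If
$c\notin P$, it maps $R\cap P$ onto $R\cap s_cP$ by (R1), so
$L_{s_cP}(a')=L_P(a)$. The remaining plane $P=\R a+\R c$ is stable under
$s_c$, and there $L_P(a')=L_P(a)-m$ because $L_P(c)=1$. Thus both sides
of the formula drop by $m$ when $a$ is replaced by $a'$.
\end{proof}

\begin{prop}\label{wt}
The weight function of $\Seq$ is $\wHt$. Every positive integer is the
weight of exactly $\ell$ elements of $R$.
\end{prop}

\begin{proof}
The first term $z$ has weight $1$. Let $a=jz\pm\beta\in R$ with
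$\beta\in\Phi^+$. Only root planes contribute to \eqref{weight}.

\smallskip
\noindent\textit{Case 1: $z\notin P$.} Along $\Seq\cap P$ the values of
$\nu_P$ are $0,1,2,3,\dots$. By Lemma \ref{local} (2) and (R2), those of
$L_P$ are $1,1,2,3,\dots$. So $P$ contributes $L_P(a)-1$.

\smallskip
\noindent\textit{Case 2: $P=\R\beta+\R z$.} Here $\Seq\cap P$ is the
sequence $z,\beta,z-\beta,z+\beta,2z-\beta,\dots$, so
\[
\nu_P(jz+\beta)=2j+1,\qquad\nu_P(jz-\beta)=2j,\qquad
L_P(jz\pm\beta)=2j\pm1.
\]
Thus $P$ contributes $L_P(a)-1$ if $a=jz+\beta$, and one more than that
if $a=jz-\beta$.

\smallskip
Summing with Lemma \ref{lg}, we obtain
\[
w_\Seq(jz+\beta)=jh+\Ht(\beta),\qquad
w_\Seq(jz-\beta)=jh+1-\Ht(\beta).
\]
These are the extended heights of $H_\beta^{-j}$ and $H_\beta^{j}$.

For $j\ge0$ and $1\le t\le h$, the elements of $R$ of weight $jh+t$ are
the $jz+\beta$ with $\Ht(\beta)=t$ and the $(j+1)z-\beta$ with
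$\Ht(\beta)=h+1-t$. By \eqref{g} there are $\ell$ of them.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fp}}]
By Theorem \ref{crit} and Proposition \ref{wt}, it is enough to check the
bounds $(*)$ for $\Seq$, since they then hold for each $\A_i$. Let
$T\ne0$ be a subspace of $V^*$. Let $\Psi$ be the root system given by
Lemma \ref{local}, with irreducible components $\Psi_1,\dots,\Psi_s$ of
ranks $\ell_1,\dots,\ell_s$.

A plane spanned by affine roots of two different components contains no
third term of $\Seq(\Psi)$, so it contributes nothing to \eqref{weight}.
Hence the weights in $\Seq(\Psi)$ can be computed in the sequences
$\Seq(\Psi_j)$, to which Proposition \ref{wt} applies.

If $z\in T$, then $\Seq\cap T=\Seq(\Psi)$. The term $z$ has weight $1$,
and among the other terms each weight occurs $\sum\ell_j\le\dim T-1$
times.

If $z\notin T$, then $\Seq\cap T=\Psi^+$. Placing $z$ in front of
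$\Psi^+$ changes no weight and produces an initial segment of
$\Seq(\Psi)$. So the weights are the heights in $\Psi$. By \eqref{g}, the
value $1$ occurs $\sum\ell_j\le\dim T$ times, and each other value occurs
at most $\sum(\ell_j-1)\le\dim T-1$ times.
\end{proof}

\begin{proof}[\textbf{Proofs of Theorems \ref{main} and \ref{dp}}]
List first $I$ and then $\Phi^+\setminus I$, each by increasing height.
This numbering is admissible, and \eqref{seq} shows that
\[
\Shi^k_{\pm I}=\A_{1+2nk\pm|I|}.
\]
Theorem \ref{fp} therefore gives the freeness and the dual-partition
formula.

It remains to make the exponents explicit. Let $p_t$ be the number of
roots of height $t$ in $I$. The dual partition $(m_1,\dots,m_\ell)$ of
$(I,\Ht)$ exists by Theorem \ref{crit}, applied to the initial segment
$I$ of $\Seq\cap E$, and $p_t=|\{i\mid m_i\ge t\}|$.

By Proposition \ref{wt}, $\Shi^k$ consists of $z$ and of $\ell$ elements
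of each weight $1,\dots,kh$. Passing to $\Shi^k_{+I}$ adds $p_t$ elements
of weight $kh+t$, and passing to $\Shi^k_{-I}$ removes $p_t$ elements of
weight $kh+1-t$. In either case, for every $j\ge1$, the number of
elements of weight $j$ is the number of entries of
$(1,kh\pm m_1,\dots,kh\pm m_\ell)$ that are at least $j$.
\end{proof}

The application of Theorem \ref{crit} to $I$ in the last proof also shows
that the arrangement defined by $I$ is free, which recovers
\cite[Theorem 1.1]{ABCHT}.

\end{document}
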